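\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\newcommand{\eps}{\varepsilon}
\newcommand{\bin}{\{0,1\}}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\one}{\mathbf 1}

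\title{Sampling Uniform Symmetric Distributions\\ with Low-Degree Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the degree that polynomials over $\F_2$ need to sample a uniform symmetric distribution, up to constant factors and an additive $O(\log\log n)$.
Let $\Dcal$ be uniform over the $n$-bit strings with Hamming weight in an arbitrary set $\Psi\not\subseteq\{0,n\}$, and let $k=\max_{s\in\Psi}\min\{s,n-s\}$.
We show that $\Dcal$ can be sampled within total variation distance $\eps$ in degree $O(\log(n/k)+\log\log n+\log(1/\eps))$, and that degree $\Omega(\log(n/k))$ is necessary.
In particular, degree $O(\log\log n)$ suffices to sample, with vanishing error, the middle Hamming slice and the pair $(x,g(x))$ for every symmetric function $g$, including majority.
This is an exponential improvement on the $O(\log n)$ bound given by switching networks.
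\end{abstract}

\section{Introduction}

Low-degree polynomials over $\F_2$ are poor at counting. A polynomial that agrees with majority on $99\%$ of the inputs has degree $\Omega(\sqrt n)$, and so does one that tests whether the Hamming weight is divisible by three \cite{Raz87,Smo87,Smo93}. This paper shows that the obstruction nearly disappears when the task is to \emph{generate} a random input together with its answer.

The systematic study of such tasks began with Viola \cite{Vio12}. A function $f\colon\bin^m\to\bin^n$ receives as many uniform bits as it likes, and its output distribution $f(\Ucal^m)$ should be close to a given target. Sampling can be much easier than computing. For example, strings of even weight can be generated with each output reading two inputs \cite{Bab87,BL87}. The standard test cases are the \emph{uniform symmetric distributions} $\Dcal_\Psi$, which are uniform over the strings with weight in a set $\Psi$. They include the Hamming slices $\Dcal_{\{k\}}$ and the preimages of all symmetric functions.

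For local samplers, whose output bits each read few input bits, the known results are mostly negative. Lower bounds for slices were proved in \cite{Vio12,FLRS23,Vio23,KOW24}. Kane, Ostuni, and Wu \cite{KOW25a} then showed that constant locality yields essentially only six uniform symmetric distributions, as conjectured by Filmus, Leigh, Riazanov, and Sokolov \cite{FLRS23}. They later treated all symmetric distributions \cite{KOW25b}. On the positive side, Czumaj's switching networks \cite{Czu15} give samplers for slices in which each output bit is a decision tree of depth $O(\log n)$ \cite{Vio12,FLRS23}.

Polynomials of degree $d$ contain both $d$-local functions and depth-$d$ decision trees, and attention has recently turned to their sampling power \cite{BKMO26,KS26,Zho26}. Khodabandeh and Shinkar \cite{KS26} proved that constant degree cannot sample independent $1/3$-biased bits, and Zhong \cite{Zho26} made the distance exponentially close to one. The former work suggests that similar lower bounds should hold for every slice of constant density. It has not been known how far such bounds could go. To our knowledge, the best upper bound for the middle slice, or for majority, was the degree $O(\log n)$ inherited from switching networks.

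We show that this is exponentially far from the truth. Once the degree exceeds $\log\log n$, the only feature of $\Psi$ that matters is how close it comes to the middle, as measured by
\[
k(\Psi)=\max_{s\in\Psi}\min\{s,n-s\}.
\]

\begin{theorem}\label{thm:main}
Let $n\ge4$, let $\eps\in(0,1/2]$, and let $\Psi\subseteq\{0,1,\ldots,n\}$ have $k=k(\Psi)\ge1$. Let $d$ be the least degree of a polynomial map $f$ over $\F_2$ such that $f(\Ucal^m)$ is $\eps$-close to $\Dcal_\Psi$. Then
\[
\Omega\Big(\log\frac nk\Big)\le d\le O\Big(\log\frac nk+\log\log n+\log\frac1\eps\Big).
\]
\end{theorem}

The excluded sets $\Psi\subseteq\{0,n\}$ have degree at most one. The upper bound is our main contribution, and it has the following consequence.

\begin{corollary}\label{cor:pairs}
For every symmetric $g\colon\bin^n\to\bin$, the pair $(x,g(x))$ with $x$ uniform can be sampled within distance $\eps$ in degree $O(\log\log n+\log(1/\eps))$.
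\end{corollary}

Thus the six distributions of \cite{KOW25a} give way, at degree $O(\log\log n)$, to \emph{every} $\Dcal_\Psi$ with $k(\Psi)\ge n/\log n$. None of these can be a hard distribution for larger degrees. The theorem also separates degree from locality exponentially on a slice, since $\Dcal_{\{n/3\}}$ requires locality $\Omega(\sqrt{\log n})$ \cite{KOW24}. Our lower bound has a short proof. It extends to polynomials, and sharpens, the $\Omega(\log(n/k)/\log\log(n/k))$ bound of \cite{FLRS23} for decision trees. We do not know whether the $\log\log n$ term is optimal; see Remark~\ref{rmk:tight}.

\paragraph*{Paper Organization.}
Section~\ref{sec:overview} sketches the sampler, and Section~\ref{sec:prelim} lists the known results that we use. Section~\ref{sec:main} proves Theorem~\ref{thm:main} from two propositions, which are established in Sections~\ref{sec:weights} and~\ref{sec:shuffle}. Routine Gaussian estimates are in Appendix~\ref{app:gauss}.

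\section{Proof Overview}\label{sec:overview}

Consider the middle slice, and call a degree \emph{low} if it is $O(\log\log n)$.

\subsection{Computing with Biases}

A low-degree polynomial $P(x,z)$ computes little, but its bias $\E_z(-1)^{P(x,z)}$ can be a rich real function of $x$. Adding polynomials with independent $z$'s multiplies their biases and does not raise the degree. Choosing at random among $M$ polynomials averages their biases and adds $\log M$ to the degree. It follows that every constant-depth arithmetic expression with polylogarithmic fan-in and small coefficients is a low-degree bias, to precision far below $1/n$. We call such functions \emph{soft}.

The sampler cannot read a soft function. It can only flip a coin with that bias. Still, one coin is enough to multiply a probability density by a soft factor close to $1$: draw two samples and let the coin pick one. This is how we remove the inverse polylogarithmic errors that shallow constructions leave behind.

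\subsection{The Sampler}

We cut the output into rows of length about $K=(\log n)^{O(1)}$. We first generate rows whose weights have the right joint distribution, and then shuffle them. There are nearly $n$ rows, so we handle each with error far below $1/n$.

\paragraph*{Row Weights.}
Place the rows on the vertices of a hypercube. Each edge produces some bits, writes them into one endpoint, and writes their complements into the other. This fixes the total weight whatever the bits are. The biases of the bits are governed by a soft \emph{hidden field}, which dictates how much weight should cross each edge.

A Gaussian field is easy to make soft. Generated from the root of a binary tree downward, as in \cite{KMT75}, its sum over any subtree is a linear form in $O(\log n)$ variables. The row weights must be binomial, however, and a direct correction would nest $\log n$ nonlinear steps. Instead, we write the non-Gaussian part of the cumulant generating function as a telescoping sum over the tree. We then use one independent Gaussian field for each level and correct it at that level only. Cumulants add, so the sum of these fields is right, and no correction depends on another.

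\paragraph*{Shuffling.}
Known switching networks of depth $O(\log K)$ shuffle a row with error $K^{-O(1)}$, which is far too large. We pass the row through a constant number of butterfly networks and expand the resulting density in harmonics of the slice. After cancellations, the $j$-th harmonic comes only from trajectories with $\Omega(j)$ collisions. By planting these collisions we show that the harmonic is soft and has size $K^{-\Omega(j)}$. One coin can then cancel the first polylogarithmically many harmonics at once. Finally, we stack many rows and shuffle the columns. The other rows act as noise, which erases the remaining harmonics.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$, $|y|$ for the Hamming weight of $y$, $\Sigma V$ for the sum of the entries of a vector $V$, and $(w)_j=w(w-1)\cdots(w-j+1)$. Logarithms written $\log$ have base $2$.

\paragraph*{Probability.}
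Closeness of distributions refers to total variation distance. The \emph{norm} of a signed measure $\mu$ is the mass of $|\mu|$; it is submultiplicative under convolution. The \emph{transform} of $\mu$ is $t\mapsto\int e^{t\cdot x}\,d\mu(x)$. We write $\varphi_\sigma$ for the density of $N(0,\sigma^2)$. By Poisson summation, for $\sigma\ge1$ and $c\in\R$,
\begin{equation}\label{eq:poisson}
\sum_{x\in\Z}\varphi_\sigma(x-c)=1\pm e^{-\Omega(\sigma^2)}.
\end{equation}
We also need a version for lattices.

\begin{fact}[Smoothing parameter bound \cite{MR07}]\label{fct:smooth}
Let $\Lambda$ be a lattice of rank $r$ that contains $r$ linearly independent vectors of length at most $2$. If $\sigma^2\ge\ln(2r(1+1/\delta))$, then for $c$ in the span of $\Lambda$, the sum $\sum_{x\in\Lambda}e^{-\|x-c\|^2/2\sigma^2}$ is within a factor $1\pm\delta$ of a number that does not depend on $c$.
\end{fact}

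\paragraph*{Sources and Networks.}
A \emph{source of degree $d$} is a distribution $f(\Ucal^m)$, where $m$ is arbitrary and each output bit of $f$ has degree at most $d$ over $\F_2$. The input of $f$ is the \emph{seed}. A \emph{switching network} of depth $d$ is a sequence of $d$ matchings on a set of wires. Each matched couple is a \emph{switch}, which swaps its two values according to its own seed bit. An output wire can be traced back to an input wire by reading $d$ seed bits.

\begin{theorem}[{\cite[Theorem 3.7]{Czu15}}]\label{thm:czumaj}
There is $c>0$ such that for every sufficiently large even $q$, some switching network of depth $O(\log q)$ sends every $y\in\bin^q$ to a distribution that is $q^{-c}$-close to uniform on the strings of weight $|y|$.
\end{theorem}

If $P$ is the Markov kernel of this network and $\Pi$ is that of a perfect shuffle, then $P^t-\Pi=(P-\Pi)^t$. Hence $t$ repetitions reduce the $\ell_1$ error to $(2q^{-c})^t$.

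\paragraph*{Harmonics of the Slice.}
For a tuple $X=(a_1,b_1,\ldots,a_j,b_j)\in[q]^{2j}$ with distinct entries, let $h_X(y)=\prod_{i\le j}(y_{a_i}-y_{b_i})$. For all other tuples, let $h_X=0$.

\begin{fact}[See \cite{Dia88,Fil16}]\label{fct:slice}
Consider real functions on the strings of length $q$ and weight $w$, under the uniform measure. For $j\le\min\{w,q-w\}$, let $\Vcal_j$ be the span of $\{h_X:X\in[q]^{2j}\}$. These spaces are mutually orthogonal irreducible representations of the symmetric group, of dimensions $d_j=\binom qj-\binom q{j-1}$. The polynomials of degree at most $j$ form the space $\Vcal_0+\cdots+\Vcal_j$.
\end{fact}

\section{The Degree of Uniform Symmetric Distributions}\label{sec:main}

Theorem~\ref{thm:main} follows from two statements.

\begin{theorem}\label{thm:lower}
If $k=k(\Psi)\ge1$, then every source of degree at most $\frac18\log(n/k)$ is at distance $1-O((k/n)^{1/12})$ from $\Dcal_\Psi$.
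\end{theorem}

\begin{theorem}\label{thm:upper}
Let $L\ge\max\{2,\log n\}$ and $1/L\le p\le1/2$. Let $\Dcal$ be any mixture of slices $\Dcal_{\{w\}}$ with $|w-pn|\le L\sqrt n$. Then $\Dcal$ is $O(1/L)$-close to a source of degree $O(\log L)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:lower} gives the lower bound when $n/k$ exceeds a large constant. Otherwise $d\ge1$ suffices, and this holds because $\Dcal_\Psi$ is uniform on at least four strings.

For the upper bound, let $p=k/n$ and let $L$ be a large constant times $\max\{n/k,\log n,1/\eps\}$. Since $p^s(1-p)^{n-s}$ is nonincreasing in $s$, Hoeffding's inequality gives
\[
\sum_{s<k-L\sqrt n}\binom ns\Big/\binom nk\le\frac{\Pr[\Bin(n,p)<k-L\sqrt n]}{\Pr[\Bin(n,p)=k]}\le(n+1)e^{-2L^2}.
\]
So up to error $O(1/L)$, the distribution $\Dcal_\Psi$ is a mixture of a distribution covered by Theorem~\ref{thm:upper} and the bitwise complement of another. We choose between the two using $O(\log L)$ seed bits.
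\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
If $n=O(\log(1/\eps))$, compute $g$ directly. Otherwise, by Hoeffding's inequality, every preimage $g^{-1}(b)$ of density at least $\eps$ has $k\ge n/4$. Choose $b$ among such values using $O(\log(1/\eps))$ seed bits, and sample $g^{-1}(b)$ by Theorem~\ref{thm:main}. The error is $O(\eps)$, and we rescale $\eps$.
\end{proof}

\begin{remark}\label{rmk:tight}
We comment on the tightness of Theorem~\ref{thm:main} for constant $\eps$.
\begin{itemize}
\item For $k\le n/\log n$, the bounds match and the degree is $\Theta(\log(n/k))$.
\item The $\log\log n$ term cannot be replaced by a constant. Any fixed number of coordinates of $\Dcal_{\{n/3\}}$ tend to independent $1/3$-biased bits, so its degree is unbounded by \cite{KS26}.
\item The true growth for $k=\Theta(n)$ remains open. For the middle slice we know of no superconstant lower bound on the degree.
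\end{itemize}
\end{remark}

\subsection{Lower Bound}

We restrict the sampler to a random affine cube, as Zhong \cite{Zho26} does for biased bits, and count dimensions.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $f(\Ucal^m)$ have degree $d\le\frac18\log(n/k)$ and distance $1-\gamma$ from $\Dcal_\Psi$. There is $\lambda\colon\bin^m\to[0,1]$ with $\E\lambda=\gamma$ and $\E_x[\lambda(x)\one[f(x)=y]]\le\Dcal_\Psi(y)$ for all $y$. Let $t=\lfloor\frac12\log(n/k)\rfloor\ge4d$, and let $v\mapsto x_v$ be a uniformly random affine map from $\F_2^t$ to $\F_2^m$. The points $x_v$ are uniform and pairwise independent. Mark each $v$ independently with probability $\lambda(x_v)$. Let $s_v$ be $f(x_v)$ if its weight is at most $n/2$, and its complement otherwise.

Call $v$ \emph{good} if it is marked, $s_v\ne0$, and no other marked $v'$ has a $1$ in $s_{v'}$ at the position of the first $1$ of $s_v$. A given $v$ is marked with $s_v=0$ with probability at most $2/n$. By the symmetry of $\Dcal_\Psi$, each $v'$ spoils $v$ with probability at most $k/n$. Hence the expected number of good $v$ is at least $2^t(\gamma-2/n-2^tk/n)$.

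The vectors $s_v$ for good $v$ are linearly independent. They lie in the span of $1^n$ and the coefficient vectors of the degree-$d$ map $v\mapsto f(x_v)$. So there are at most $1+\sum_{i\le d}\binom ti\le1+2^te^{-t/8}$ of them. Therefore $\gamma\le2/n+2^tk/n+2^{-t}+e^{-t/8}=O((k/n)^{1/12})$.
\end{proof}

\subsection{Upper Bound}

The rest of the paper proves Theorem~\ref{thm:upper}.

\paragraph*{Parameters.}
We may assume that $L$ is an integer larger than any constant we need. Let $J=L^4$, and let $K$ be the least power of two above $L^{C_0}$, for a sufficiently large constant $C_0$. The notation $\Ot(\cdot)$ hides factors $L^{O(1)}$ whose exponent \emph{does not depend on $C_0$}. In particular $\Ot(1)\le K^{0.01}$.

If $n<K^{100}$, we choose $w$ with $O(\log L)$ seed bits and shuffle $1^w0^{n-w}$ by repeating the network of Theorem~\ref{thm:czumaj}. (For odd $n$, shuffle the first $n-1$ bits and swap the last with a nearly uniform position. For bounded $n$, use a table.) So assume $n\ge K^{100}$.

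A quantity is \emph{negligible} if it is $2^{-\Omega(J)}$. Since $n\le2^L$, it remains negligible when multiplied by $n^{O(1)}e^{O(L^3)}$.

\paragraph*{Cheap Bits.}
A bit is \emph{cheap} if it is a polynomial of degree $O(\log L)$ in the seed. Any XOR of cheap bits is cheap. So is a \emph{lookup}, which reads $O(\log L)$ seed bits, possibly adaptively, and then outputs a function of $O(1)$ cheap bits chosen accordingly. Lookups increase the implicit constant, but all constructions below are nested to constant depth. Each step of the sampler uses fresh seed bits.

\paragraph*{Rows.}
Let $N=2^\ell$ satisfy $NK\le n<2NK$. Form $N$ \emph{rows}, divided into \emph{groups} of $K^{10}$ rows. Give all rows of a group the same length, either $K$ or $2K$, so that the total length $n'$ satisfies $0\le n-n'<K^{11}$. We write $K_B$ for the length of row $B$, and call the other $n-n'$ coordinates \emph{leftover}.

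\begin{proposition}\label{prop:weights}
There is a string of $n$ cheap bits whose leftover bits and row weights are jointly $O(1/L)$-close to those of a sample from $\Dcal$. For every seed, each row $B$ has weight $pK_B\pm\Ot(K^{0.6})$.
\end{proposition}

\begin{proposition}\label{prop:shuffle}
Let $q\in\{K,2K\}$. Consider a $K^{10}\times q$ array of cheap bits whose row weights always lie in $[q/(2L),3q/4]$. There is an array of cheap bits that, for every value of the earlier seed, is negligibly close to the following distribution: replace each row by an independent uniform string of the same weight, then apply a certain random permutation of the entries that is independent of the array.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Proposition~\ref{prop:shuffle} to each group of the string from Proposition~\ref{prop:weights}. Under $\Dcal$, the rows are independent and uniform given their weights and the leftover bits. Moreover, $\Dcal$ is invariant under permutations. So the output is $O(1/L)$-close to $\Dcal$.
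\end{proof}

\subsection{Soft Functions}

Both propositions rest on a calculus in the spirit of Bernoulli factories \cite{KO94}. A real function $\theta(x)$ of the seed is a \emph{signal} if there is a cheap bit $P(x,z)$, with $z$ fresh, such that
\[
\theta(x)=\E_z(-1)^{P(x,z)}\pm2^{-\Omega(\sqrt K)}\qquad\text{for all }x.
\]
It is \emph{$A$-soft} if $\theta/A$ is a signal. We will always have $A\le K^{O(J)}$, so the error is negligible and we suppress it.

\begin{lemma}\label{lem:calculus}
The following hold for sums and products of $K^{O(1)}$ terms.
\begin{enumerate}[label=(\alph*)]
\item If $b$ is cheap, then $b$ and $(-1)^b$ are signals. Signals are closed under averaging over seed bits, and under selection by $O(\log L)$ seed bits.
\item If each $\theta_i$ is $A_i$-soft, then $\prod\theta_i$ is $\prod A_i$-soft.
\item If each $\theta_i$ is $A_i$-soft and $a_i\in\R$, then $\sum a_i\theta_i$ is $A$-soft for every $A\ge2\sum|a_i|A_i$.
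\item Let $c$ be an integer sum of cheap bits, let $1\le R\le K$, and let $F\colon\{0,\ldots,R\}\to[-1,1]$. Some $2^{O(R)}$-soft function equals $F(c)$ whenever $c\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $b=\E_z(-1)^{z(1+b)}$; the rest is immediate. For (b), add the polynomials, using independent copies of $z$.

For (c), we may assume that the $\theta_i$ are signals, $a_i\ge0$, $\sum a_i\le1/2$, and $A=1$. Let $2^t=K^{O(1)}$ be at least $2K$ times the number of terms. Write $2^ta_i=\lfloor2^ta_i\rfloor+\sum_{j\le K}a_{ij}2^{-j}\pm2^{-K}$ in binary. Make a list with $\lfloor2^ta_i\rfloor$ copies of $\theta_i$, and one copy of $2^{-j}\theta_i$ whenever $a_{ij}=1$. The latter is a signal by (b), as $1/2=\E(-1)^{z_1z_2}$. The list has at most $2^t$ entries. Pad it with zero signals and pick an entry with $t$ fresh bits.

For (d), we may assume that $R$ is a power of two. For $0\le i\le R$, the number $t_i=i/R$ is the bias of a function $P$ of $1+\log R$ bits. For a cheap bit $b$, the polynomial $bP$ has bias $t_i^b$. So $t_i^c$ is a signal by (b). Let $\ell_i$ be the Lagrange polynomials at the points $t_i$, so that $t^c=\sum_it_i^c\,\ell_i(t)$ for $c\le R$. Applying the linear map $t^s\mapsto F(s)$ expresses $F(c)$ as a linear combination of the $t_i^c$. The absolute values of its coefficients sum to at most $\sum_i(2R)^R/(i!(R-i)!)\le(4e)^R$.
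\end{proof}

\begin{lemma}[Reweighting]\label{lem:reweight}
Let $x$ be the earlier seed and $z$ a fresh string. Suppose that $r(x,z)-1$ is $A$-soft with $A\le1/4$. A cheap bit can select a string $z^*$ from two independent copies of $z$ so that, given $x$, its density relative to the uniform distribution is $r(x,\cdot)+1-\E_zr(x,z)$. Cheap bits and soft functions of $(x,z)$ remain so when evaluated at $(x,z^*)$.
\end{lemma}

\begin{proof}
Let $z',z''$ be the copies. Since $2(r-1)$ is a signal, some cheap bit $b$ is $1$ with probability $r(x,z')-1/2$. Select $z'$ if $b=1$ and $z''$ otherwise. The density is $(r-1/2)+(3/2-\E r)$. A polynomial $P$ evaluated at $z^*$ equals $bP(z')+(1+b)P(z'')$, which is cheap if $P$ is.
\end{proof}

\section{Sampling the Row Weights}\label{sec:weights}

In this section we prove Proposition~\ref{prop:weights}.

Identify the rows with $\bin^\ell$. A \emph{node} is the set of rows with a given prefix. The nodes form a binary tree, and an internal node $C$ has children $C_0,C_1$. Let $n_C=\sum_{B\in C}K_B$. Let $\kappa^C\in\R^N$ have entries $K_B/n_C$ on $C$ and $0$ elsewhere, and write $\kappa$ for this vector when $C$ is the root.

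The edges of the hypercube consist of a perfect matching between $C_0$ and $C_1$ for each internal $C$. Given numbers $F_e$ on the edges, we form $\partial F\in\R^N$ by adding $F_e$ at the endpoint in $C_0$ and subtracting it at the endpoint in $C_1$.

A vector $V\in\R^N$ depending on the seed is \emph{routable} if its average $\overline V_C$ over each node $C$ is $\Ot(\sqrt K)$-soft. If also $\Sigma V=0$, then by telescoping
\begin{equation}\label{eq:route}
V=\partial\theta,\qquad\text{where }\theta_e=\overline V_{C_0}-\overline V_C\text{ for each edge $e$ between $C_0$ and $C_1$,}
\end{equation}
and each $\theta_e$ is $\Ot(\sqrt K)$-soft.

\subsection{The Total Weight}

We first put the right total weight into the rows. This is easy for a single slice. For a general mixture we do not compute the weight, and instead distribute the table that describes its distribution among the rows.

\begin{lemma}\label{lem:base}
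There are cheap leftover bits $y$, an integer $w'$, and vectors $b\in\Z^N$ and $\beta\in\R^N$, all depending on the seed, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The pair $(y,w'+|y|)$ is $O(1/L)$-close to the leftover bits and weight of a sample from $\Dcal$. Always $|w'-pn'|=O(L\sqrt n)$.
\item $\Sigma b=w'$, and each $b_B$ is a constant $pK_B\pm O(1)$ plus a signed sum of $\Ot(K^{0.1})$ cheap bits.
\item $\beta$ is routable, $\Sigma\beta=0$, and $\|b+\beta-w'\kappa\|_2=\Ot(K^{0.45})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the weight of a sample from $\Dcal$ as $w_0+\sum_{j<h}2^jz_j$, where $w_0=\lceil pn-L\sqrt n\rceil$, $2^h=\Theta(L\sqrt n)$, and $z_j\in\bin$. List the digits in the order $z_{h-1},z_0,z_{h-2},z_1,\ldots$. The position of $z_j$ is at most $2m_j+2$, where $m_j=\min\{j,h-j\}$. Sort the weights lexicographically in this order, and sample one by applying the quantile function to a uniform $u\in[0,1)$. Then $z_j$ has fewer than $2^{2m_j+2}$ jumps as a function of $u$.

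Let $t_*=\lceil2\log L\rceil+2$ and $t_j=t_*+2m_j$. Redefine $z_j$ by truncating $u$ to its first $t_j$ bits. This changes $z_j$ with probability at most $L^{-2}$, and $h\le L$. Let the leftover bits $y$ be independent, each equal to $1$ with probability $p\pm K^{-12}$. Under each slice in $\Dcal$, a leftover bit is $1$ with probability $p\pm O(L/\sqrt n)$ given the previous ones. So (a) holds for $w'=w_0+\sum2^jz_j-|y|$. We build $b$ and $\beta$ from three kinds of pieces.

\emph{The constant.} Let $b^0$ be an integer vector with sum $w_0$ that is entrywise within $1$ of $w_0\kappa$. Add $b^0$ to $b$ and $w_0\kappa-b^0$ to $\beta$.

\emph{The leftover bits.} Let $e_i$ be the unit vector of the $i$-th row. Add $-\sum y_ie_i$ to $b$ and $\sum y_i(e_i-\kappa)$ to $\beta$. The node averages of the pieces of $\beta$ so far are $O(1)$-soft.

\emph{The digits.} Let $P=\Theta(K^{0.1})$ be a power of two. For each $j$, split the rows into $\rho_j=\max\{1,2^{t_j}/P\}$ nodes of equal size, called regions. Each region has at least $2^j$ rows, because $2^{j+t_j}\le2^{1.5h+t_*}=\Ot(n^{3/4})\le N$. Assign each prefix $a\in\bin^{t_j}$ that gives $z_j=1$ to a region, with at most $P$ prefixes per region.

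Fix such an $a$, with region $C$. Let $\chi$ indicate that $u$ and $a$ agree on the first $t_*$ bits. Split their next $2m_j$ bits into pairs. Let $\zeta_i$ indicate a disagreement in the $i$-th pair, and set $\zeta_i=0$ for $m_j<i\le j$. Define a vector $\xi$ on the first $2^j$ rows of $C$, indexed by $\alpha\in\bin^j$, by
\[
\xi_\alpha=\chi\cdot(-1)^{\alpha\cdot\zeta}.
\]
Each entry is a difference of two cheap bits, and $\Sigma\xi=2^j\,\one[u\text{ starts with }a]$. Add $\xi$ to $b$ and $(\Sigma\xi)\kappa^C-\xi$ to $\beta$. A row is touched by at most $hP$ such pieces, so (b) holds.

The sum of $\xi$ over a subcube of $\alpha$'s is the size of the subcube times a product of $\chi$, a cheap sign, and some of the bits $1-\zeta_i$. So this piece of $\beta$ has $O(1)$-soft node averages, which vanish unless the node lies inside $C$. A node lies inside at most one region for each $j$. Hence $\beta$ is routable.

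Finally, $b+\beta-w'\kappa=\sum_{j:z_j=1}2^j(\kappa^{C(j)}-\kappa)$, where $C(j)$ is the region assigned to the prefix of $u$. The $j$-th term vanishes if $\rho_j=1$. Otherwise its squared norm is $O(4^j\rho_j/N)\le O(4^h2^{t_*}/(PN))=\Ot(K^{0.9})$.
\end{proof}

\subsection{Rounding a Soft Function}

We will use slightly perturbed Gaussians. Call a function $g$ of one or two complex variables \emph{small} if it is analytic and bounded by $1$ on the polydisc of radius $K^{0.1}$, real at real points, and zero at the origin. Let $T[g](u)=\sum_{|a|\le J}c_au^a$ be the Taylor polynomial of $e^g$ of total degree $J$. Let $R_g=\sum_{|a|\le J}c_a\He_a$, where the $\He_a$ are products of monic Hermite polynomials. With $\gamma$ the standard Gaussian measure, the signed measure $R_g\gamma$ has transform $e^{u\cdot u/2}\,T[g](u)$. The next lemma is proved in Appendix~\ref{app:gauss}.

\begin{lemma}\label{lem:gauss}
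Let $g,g_1,\ldots,g_4$ be small.
\begin{enumerate}[label=(\alph*)]
\item Some $\Ot(1)$-soft function of fresh seed bits can be coupled with a standard Gaussian so that they differ negligibly, except with negligible probability.
\item If the coordinates of $x$ are $\Ot(1)$-soft, then $R_g(x)-1$ is $\Ot(K^{-0.1})$-soft. We have $|R_g-1|\le1/4$ on the box $\|x\|_\infty\le J$, and $R_g\gamma$ has negligible norm outside this box.
\item $T[g]-e^g$ is negligible on the polydisc of radius $J$. If $g_1+g_2=g_3+g_4$, then $e^{u\cdot u/2}(T[g_1]T[g_2]-T[g_3]T[g_4])$ is the transform of a signed measure of negligible norm.
\item Let $g$ be univariate, let $J\le\sigma\le K$, and let $f(x)=R_g((x-\mu)/\sigma)\,\varphi_\sigma(x-\mu)$. Let $S$ be an integer random variable with $|S-\mu|\le K^2$. If the characteristic functions of $S$ and $f$ differ negligibly on $[-\pi,\pi]$, then $\sum_{x\in\Z}|\Pr[S=x]-f(x)|$ is negligible.
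\end{enumerate}
\end{lemma}

Let $x_1,x_2$ be independent soft Gaussians from (a), and let $g$ be small with $g(u_1,0)=0$. Then $R_g(x_1,\cdot)$ has Gaussian mean $1$. To \emph{tilt $x_2$ by $g$ given $x_1$} is to apply Lemma~\ref{lem:reweight} to the seed of $x_2$ with $r=R_g(x_1,x_2)$. We tilt a single variable by a univariate $g$ in the same way.

In the analysis we replace soft Gaussians by exact ones, clipping selection probabilities to $[0,1]$. This has negligible cost. Indeed, these variables affect the output only through $n^{O(1)}$ selection probabilities, each of which is $K^{O(1)}$-Lipschitz on the relevant range. By (b), the law of a tilted pair is then within negligible norm of $R_g\gamma$.

The next lemma turns a soft function into an actual integer. The noise that it adds does not depend on the function.

\begin{lemma}\label{lem:round}
There is $\sigma$ with $K^{0.6}\le\sigma^2\le\Ot(K^{0.6})$ such that the following holds. For every $\Ot(\sqrt K)$-soft $\theta$ there is an integer $F$, with $|F|=\Ot(K^{0.6})$, that is a constant plus a sum of $\Ot(K^{0.6})$ cheap bits. For every value of the earlier seed, $\sum_{x\in\Z}|\Pr[F=x]-\varphi_\sigma(x-\theta)|$ is negligible.
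\end{lemma}

\begin{proof}
Let $M$ be the least power of two above $4J^2$. Let $U$ be uniform on the grid $\{0,\ldots,M-1\}-(M-1)/2$. We first simulate a small real shift of $U$ without leaving the grid.

Let $P$ be a real polynomial of degree at most $J$. On the interval spanned by the grid, Markov's inequality for polynomials gives $\max|P'|\le\max|P|$. As in \cite{EZ64}, it follows that $\max|P|$ is at most twice the maximum of $|P|$ on the grid. So the functional $P\mapsto\E P^{(i)}(U)$ is represented by a signed measure $\mu_i$ on the grid of norm at most $2$. Put
\[
r_x(z)=1+M\sum_{i=1}^J\mu_i(z)\,x^i/i!.
\]
By Taylor's formula, $\E[r_x(U)P(U)]=\E P(U+x)$ for all such $P$. In particular $\E r_x(U)=1$.

Let $I=2\lceil K^{0.6}\rceil$ and $\sigma^2=I(1+\Var U)$. Since $U$ is symmetric, the function
\[
g(u)=\Var(U)\,u^2/2-I\ln\E e^{uU/\sqrt I}
\]
is $O(M^4|u|^4/I)$, and hence small. Let $G$ be a Gaussian tilted by $g$, and let $x=(\theta+\sqrt I\,G)/I$. Then $x$ and $r_x-1$ are $\Ot(K^{-0.1})$-soft. By Lemma~\ref{lem:reweight}, draw $\xi_1,\ldots,\xi_I$ independently from the grid with density $r_x$. Let $F=\sum\xi_i$, which is an integer because $I$ is even. Each $\xi_i$ is a constant plus the sum of its $M-1$ unary digits. These are cheap, being functions of a reweighted string of $\log M$ seed bits.

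For $|t|\le J/\sqrt I$, moment matching gives $\E[e^{\mathrm it\xi_1}\mid x]=e^{\mathrm itx}\,\E e^{\mathrm itU}\pm O((M|t|)^{J+1})$. Hence, up to negligible error,
\[
\E e^{\mathrm itF}=e^{\mathrm it\theta}\,(\E e^{\mathrm itU})^I\,e^{-It^2/2+g(\mathrm it\sqrt I)}=e^{\mathrm it\theta-\sigma^2t^2/2}.
\]
For $J/\sqrt I\le|t|\le\pi$, both sides are negligible. Indeed $r_x\ge1/2$ and $M$ is even, so $|\E[e^{\mathrm it\xi_1}\mid x]|\le(1+\cos(t/2))/2$. Now apply Lemma~\ref{lem:gauss}(d), with the zero function in the role of $g$.
\end{proof}

\subsection{The Hidden Field}

Let $\tau=p(1-p)\ge1/(2L)$ and $\eta=K^{-0.1}$. A \emph{white field of intensity $\alpha$} is a vector with independent entries $N(0,\alpha K_B)$. Let $Z$ assign independent $N(0,\sigma^2)$ variables to the edges. It stands for the rounding noise.

\begin{lemma}\label{lem:field}
There are independent routable vectors $H_0,H_1$ with the following properties.
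\begin{enumerate}[label=(\alph*)]
\item $H_0$ is a white field of intensity $\tau_0\ge\tau/2$.
\item The density of $\Sigma H_1$ is at most twice that of a centered Gaussian of variance $\Ot(\eta n)$.
\item If $f$ is the density of $pn'\kappa+H_0+H_1+\partial Z$, then $\sum_{x\in\Z^N}\big|f(x)-\prod_B\Pr[\Bin(K_B,p)=x_B]\big|$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Gaussian fields.} Independent centered Gaussians of variances at most $2K$, one per row, can be generated from the root down. One standard Gaussian $x_0$ determines the total, and one standard Gaussian $x_C$ determines how the sum over $C$ splits between its children. The sum over a node $C$ is a linear form in at most $\ell+1$ of these variables, with coefficients at most $\sqrt{2K|C|}$ in absolute value. So the vector is routable. For a white field of intensity $\eta$, it equals
\[
\sqrt{\eta n'}\,x_0\kappa+\sum_C\sqrt{\eta n_{C_0}n_{C_1}/n_C}\;x_C(\kappa^{C_0}-\kappa^{C_1}).
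\]
For $t\in\R^N$, let $Q(t)=\sum_BK_Bt_B^2$ and $t_C=t\cdot\kappa^C$. Put
\[
u_C=\sqrt{\eta n_C}\;t_C,\qquad v_C=\sqrt{\eta n_{C_0}n_{C_1}/n_C}\;(t_{C_0}-t_{C_1}).
\]
Then $u_C^2+v_C^2=u_{C_0}^2+u_{C_1}^2$. Also $\sum u_C^2\le\eta Q(t)$ for any family of disjoint nodes.

\emph{Tilted fields.} Write $\ln(1-p+pe^t)=pt+\tau t^2/2+\Gamma(t)$, so that $\Gamma(t)=O(|t|^3)$ for complex $|t|\le1/2$. Define
\[
\Gamma_C=n_C\,\Gamma(t_C),\qquad g_C=\Gamma_{C_0}+\Gamma_{C_1}-\Gamma_C.
\]
If $|u_C|\le2K^{0.1}$, then $|\Gamma_C|=O(K^{0.3}\eta^{-1.5}n_C^{-0.5})=O(K^{-0.05})$. So $\Gamma_C$ is small as a function of $u_C$, and $\Gamma_{C_0},\Gamma_{C_1},g_C$ are small as functions of $(u_C,v_C)$. Moreover $g_C=0$ when $v_C=0$. The operation $T[\cdot]$ commutes with linear changes of variables, so we may view $T[\Gamma_C]$ and $T[g_C]$ as polynomials in $t$.

For each $s\in[\ell]$, take an independent white field of intensity $\eta$. For each node $C$ of size $2^s$, let $y_C$ be its sum over $C$ divided by $\sqrt{\eta n_C}$, which is $\Ot(1)$-soft. These $y_C$, together with the variables $x_{C'}$ for $|C'|\le2^s$, are independent standard Gaussians that determine the field. For each $C$ of size $2^s$, tilt $x_C$ by $g_C$ given $y_C$. The field stays routable. Its law is within negligible norm of the signed measure with transform $e^{\eta Q/2}\prod_{|C|=2^s}T[g_C]$.

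Take one more white field of intensity $\eta$, and tilt its variable $x_0$ by $\Gamma_{\mathrm{root}}$. Up to negligible norm, the sum of the $\ell+1$ tilted fields has transform
\begin{equation}\label{eq:start}
e^{(\ell+1)\eta Q/2}\;T[\Gamma_{\mathrm{root}}]\prod_{C\text{ internal}}T[g_C].
\end{equation}

\emph{Telescoping.} Visit the internal nodes from the root down. At $C$, replace $T[\Gamma_C]\,T[g_C]$ in \eqref{eq:start} by $T[\Gamma_{C_0}]\,T[\Gamma_{C_1}]$. To bound the change, attach the factor $e^{(u_{C'}^2+v_{C'}^2)/2}$ to each current $T[g_{C'}]$, and the factor $e^{u_{C'}^2/2}$ to each current $T[\Gamma_{C'}]$. The nodes of the latter kind are disjoint, as are the nodes of any one size. So what is left of $e^{(\ell+1)\eta Q/2}$ is the transform of a possibly degenerate Gaussian. By Lemma~\ref{lem:gauss}(b), each factor corresponds to a signed measure of norm $1$ plus a negligible amount. By Lemma~\ref{lem:gauss}(c), the replaced part changes by negligible norm. Hence so does the whole convolution. At the end we reach
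\begin{equation}\label{eq:end}
e^{(\ell+1)\eta Q/2}\prod_BT[\Gamma_B].
\end{equation}

\emph{Completing the covariance.} For each edge, add an independent $N(0,\sigma^2)$ variable to both endpoints. The edges in one direction are indexed by the other $\ell-1$ coordinates, and we generate their variables from the root down in that smaller tree. An average over a node is then an average over a node of the smaller tree, so this vector is routable. Its sum with $\partial Z$ has independent entries of variance $2\ell\sigma^2$. Add also a field with independent entries $N(0,\eta K_B-2\ell\sigma^2)$. Let $H_1$ be the sum of these two fields and the tilted ones. Let $H_0$ be a white field of intensity $\tau_0=\tau-(\ell+2)\eta$.

Part (a) is clear. The only tilt that affects $\Sigma H_1$ is that of $x_0$, which selects one of two Gaussians. This gives (b).

For (c), the vector $H_0+H_1+\partial Z$ is the sum of the tilted fields and an independent white field of intensity $\tau-(\ell+1)\eta$. By \eqref{eq:poisson}, any translate of the density of this white field sums to at most $2$ over $\Z^N$. So replacing the law of the tilted fields by \eqref{eq:end} changes $f$ negligibly in $\ell_1(\Z^N)$. After this change $f$ is a product $\prod f_B$, where $f_B$ has transform $e^{pK_Bt+\tau K_Bt^2/2}\,T[K_B\Gamma](t)$. Its characteristic function is negligibly close to that of $\Bin(K_B,p)$ for $|t|\le J/\sqrt{\tau K_B}$, by Lemma~\ref{lem:gauss}(c). On the rest of $[-\pi,\pi]$, both are $e^{-\Omega(\tau K_Bt^2)}$, which is negligible. Lemma~\ref{lem:gauss}(d) now gives (c).
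\end{proof}

\subsection{Putting It Together}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
Take $y,w',b,\beta$ from Lemma~\ref{lem:base}, and independently $H=H_0+H_1$ from Lemma~\ref{lem:field}. For a vector $V$, write $V^\circ=V-(\Sigma V)\kappa$. The vector $\beta+H^\circ$ is routable and has sum zero, so by \eqref{eq:route} it equals $\partial\theta$ with soft $\theta_e$. Round each $\theta_e$ to $F_e$ by Lemma~\ref{lem:round}, and let $W=b+\partial F$.

Since $-c=(1-c)-1$ for a bit $c$, each $W_B$ is a constant $pK_B\pm\Ot(K^{0.6})$ plus a sum of $\Ot(K^{0.6})$ cheap bits. Write these bits into row $B$, and pad with constants so that its weight is $W_B$. Now fix the seed of Lemma~\ref{lem:base}. It remains to show that $W$ is $O(1/L)$-close to independent $\Bin(K_B,p)$ variables conditioned to have sum $w'$.

Let $\Omega=\{x\in\Z^N:\Sigma x=w'\}$, and let $\psi$ be the density of $\partial Z$ on the hyperplane of sum zero. Given $H$, the law of $F$ is negligibly close to $\prod_e\varphi_\sigma(F_e-\theta_e)$. For $x\in\Omega$, the integer solutions of $b+\partial F=x$ form a coset of the lattice $\{F:\partial F=0\}$. The span of this lattice is generated by the $4$-cycles of the hypercube, which have length $2$. Split $F-\theta$ into its components in and orthogonal to this span. By Fact~\ref{fct:smooth}, the coset has mass
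\[
c\cdot\psi(x-b-\partial\theta)=c\cdot\psi(x-w'\kappa-H^\circ-\delta),\qquad\text{where }\delta=b+\beta-w'\kappa,
\]
up to a negligible relative error. The constant $c$ does not depend on $x$ or $\theta$. By \eqref{eq:poisson}, these masses sum to $1$ up to a negligible error, for every real $\theta$.

Since $\Sigma\delta=0$, we have $H^\circ+\delta=(H+\delta)^\circ$. The distance between $H_0+\delta$ and $H_0$ is at most $\|\delta\|_2/\sqrt{\tau_0K}=\Ot(K^{-0.05})$. So in $\ell_1(\Omega)$, the law of $W$ is within $\Ot(K^{-0.05})$ of
\begin{equation}\label{eq:lawW}
x\mapsto\E\big[c\,\psi(x-w'\kappa-H^\circ)\big].
\end{equation}

We compare this with $f$. The total $\Sigma H_0\sim N(0,\tau_0n')$ is independent of $H_0^\circ$ and $H_1$. Let $\Delta=w'-pn'$. On $\Omega$, the density $f$ is therefore proportional to
\[
\E\big[\omega\cdot c\,\psi(x-w'\kappa-H^\circ)\big],\qquad\text{where }\omega=\exp\Big(\frac{2\Delta\,\Sigma H_1-(\Sigma H_1)^2}{2\tau_0n'}\Big).
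\]
Since $|\Delta|=O(L\sqrt n)$, Lemma~\ref{lem:field}(b) gives $\E|\omega-1|=\Ot(\sqrt\eta)=\Ot(K^{-0.05})$. So \eqref{eq:lawW} is within $\Ot(K^{-0.05})$ of the normalized restriction of $f$ to $\Omega$. Finally,
\[
\Pr[\Bin(n',p)=w']\ge e^{-\Delta^2/(\tau n')}/(n'+1)=e^{-O(L^3)}.
\]
Thus the error in Lemma~\ref{lem:field}(c) stays negligible after restricting to $\Omega$ and normalizing.
\end{proof}

\section{Shuffling with Negligible Error}\label{sec:shuffle}

In this section we prove Proposition~\ref{prop:shuffle}. A distribution on a slice \emph{matches moments} if, for every real polynomial of degree at most $J$ that is bounded by $2$ on the slice, its expectation is negligibly close to the uniform one. We first make each row match moments, and then pass to total variation distance.

\subsection{Matching Moments}

\begin{lemma}\label{lem:moments}
Let $q\in\{K,2K\}$, and let $y$ be a string of $q$ cheap bits whose weight $w$ always lies in $[q/(2L),3q/4]$. There is a string of $q$ cheap bits that has weight $w$ and matches moments for every value of the earlier seed.
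\end{lemma}

Write $q=2^a$ and index the wires by $\bin^a$. The \emph{butterfly} is the switching network whose $i$-th layer, for $i\in[a]$, matches wires that differ only in bit $i$. Let $\pi$ be the composition of $23$ independent random butterflies, and let $y'_x=y_{\pi(x)}$. These bits are cheap. Given $y$, let $D_j$ be the component in $\Vcal_j$ of the density of $y'$ relative to the uniform distribution on the slice. Its value $D_j(y')$ is a function of the seed.

\begin{claim}\label{clm:harmonic}
For $1\le j\le2J$, the function $D_j(y')$ is $K^{-2j}$-soft. Moreover, $|D_j|\le K^{-2j}$ on the whole slice.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Let $D=\sum_{j=1}^{2J}D_j$ and $r=\sum_{i=0}^J(-D)^i$. Then $r(y')-1$ is $O(K^{-2})$-soft, and $(1+D)r-1$ is negligible. Expand $r$ into products $\pm D_{j_1}\cdots D_{j_i}$, and let $r_0$ collect those with $j_1+\cdots+j_i\le J$. At most $2^t$ products have index sum $t$, and each is at most $K^{-2t}$ in absolute value. So $r-r_0$ is negligible.

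Let $P$ have degree at most $J$ and be bounded by $2$. Then $r_0P$ has degree at most $2J$. By Fact~\ref{fct:slice}, $\E[(r_0P)(y')]$ equals the uniform average of $(1+D)r_0P$. It follows that $\E[(rP)(y')]$ is negligibly close to the uniform average of $P$. Taking $P=1$ shows that $\E r(y')-1$ is negligible. Now apply Lemma~\ref{lem:reweight} to the seed of $\pi$, with weight $r(y')$.
\end{proof}

The proof of the claim uses an inclusion--exclusion over collisions, much like the Mayer expansion in statistical mechanics \cite{Rue69}.

\begin{proof}[Proof of Claim~\ref{clm:harmonic}]
View the entries of a tuple $X\in[q]^{2j}$ as $2j$ \emph{particles}, grouped into $j$ \emph{pairs}.

\emph{An exact formula.} A particle has a unique route through a butterfly from $x$ to $x'$. After layer $i$ it is on the wire $(x'_{\le i},x_{>i})$. Its switch in layer $i$ is named by the $a-1$ bits $(x'_{<i},x_{>i})$. Given tuples $X,X'$ of start and end points, call two particles \emph{adjacent} if their routes share a switch.

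For $S\subseteq[j]$, consider only the particles of the pairs in $S$. Let $\Phi_S(X,X')=0$ if two of them occupy the same wire at some time, including the start and the end. Otherwise let $\Phi_S(X,X')=2^{c_S}$, where $c_S$ is the number of adjacencies among them. In the latter case a switch is used by at most two particles, which require the same setting. Also, two particles share at most one switch, since sharing two would force them onto a common wire. So a random butterfly sends a tuple $X$ of distinct wires to $X'$ with probability $q^{-2j}\Phi_{[j]}(X,X')$.

For $X$ with distinct entries, the average of $h_X^2$ on the slice is $Z_j=2^j(w)_j(q-w)_j/(q)_{2j}$. By Schur's lemma, the projection onto $\Vcal_j$ is $d_j/Z_j$ times the average of $h_Xh_X^{\mathsf T}$ over such $X$. Hence
\begin{equation}\label{eq:Dj}
D_j(y')=\frac{d_j\,q^{2j}}{2^j(w)_j(q-w)_j}\;\E_{X_0,\ldots,X_{23}}\Big[h_{X_0}(y')\prod_{t=1}^{23}\Phi_{[j]}(X_{t-1},X_t)\;h_{X_{23}}(y)\Big],
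\end{equation}
where the $X_t$ are independent and uniform in $[q]^{2j}$.

\emph{Cancellation.} Call a function of a tuple \emph{antisymmetric} if exchanging the two particles of any pair negates it. The function $X\mapsto h_X(y)$ is antisymmetric. If $H$ is antisymmetric, then so is $X\mapsto\E_{X'}[\Phi_{[j]}(X,X')H(X')]$. Moreover $\E_{X'}[\Phi_S(X,X')H(X')]=0$ for $S\ne[j]$, because $\Phi_S$ ignores some pair. Working from $t=23$ down to $t=1$, we may therefore replace each $\Phi_{[j]}$ in \eqref{eq:Dj} by
\[
\Phi^*=\sum_{S\subseteq[j]}(-1)^{j-|S|}\Phi_S.
\]
If both particles of some pair are isolated in the adjacency graph, then adding that pair to $S$ does not change $\Phi_S$, and so $\Phi^*=0$. Thus $\Phi^*$ vanishes unless at least $j$ particles are non-isolated.

\emph{Planting.} We attach a unique \emph{certificate} to each $(X,X')$. It records which particles are isolated. For each other particle $v$, it records the least neighbor $\rho(v)$, the first layer $\lambda(v)$ in which $v$ and $\rho(v)$ share a switch, and a color in $\bin$. Since $\rho(\rho(v))\le v$, all cycles of $\rho$ have length two. So there is a unique coloring in which $v$ and $\rho(v)$ always differ and the smaller particle of each cycle has color $0$. Lastly, the certificate has a bit $c$, which is $1$ exactly when at least $j/2$ particles have color $1$. Call the non-isolated particles of color $c$ \emph{leaves}. If $\Phi^*(X,X')\ne0$, there are at least $j/2$ leaves.

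Encode certificates by strings of $O(\log L)$ bits per particle, so that there are $\Ot(1)^j$ strings in all. Draw such a string and a pair $(X,X')$ uniformly. For each alleged leaf $v$, overwrite the $a-1$ bits that name its switch in layer $\lambda(v)$ with the corresponding original bits of $\rho(v)$. Call the result \emph{planted}. If the string is the certificate of anything, then no leaf points to a leaf. The planted pair is then uniform conditioned on each leaf $v$ meeting $\rho(v)$ in layer $\lambda(v)$. With $s$ leaves, this event has probability $(2/q)^s$, and it contains every pair with that certificate.

Consequently, for any function that vanishes wherever $\Phi^*$ does, the uniform expectation equals the planted expectation with the weight
\[
\omega=(\text{number of strings})\cdot(2/q)^s\,\one[s\ge j/2]\cdot\one[\text{the string is the certificate of the planted pair}].
\]
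The planted route of any particle is found by reading $O(\log L)$ seed bits. The last indicator is therefore a product of cheap bits, each involving at most two particles, and a test of $c$ against the number of particles of color $1$. Apply Lemma~\ref{lem:calculus}(d) to this count and to $s$. It follows that $\omega$ is $\Ot(q^{-1/2})^j$-soft.

We plant independently in the $12$ disjoint pairs $(X_0,X_1),\ldots,(X_{22},X_{23})$. The product of their weights is $\Ot(q^{-6})^j$-soft.

\emph{The other factors.} At the planted tuples, $h_{X_0}(y')$ and $h_{X_{23}}(y)$ are products of cheap bits and cheap signs, so they are signals.

Next we show that $c_S\le2j\log(2j)$ whenever $\Phi_S\ne0$. Two particles that meet in layer $i$ have end points that first differ in bit $i$. So at each vertex of the binary trie of end points, the adjacencies between the two subtrees form a matching. Charge each adjacency to its particle in the smaller subtree. No particle is charged more than $\log(2j)$ times, which proves the bound. Now choose $S$ by $j$ fresh bits. The absence of shared wires is a product of cheap bits, and Lemma~\ref{lem:calculus}(d) handles $2^{c_S}$. Hence $\Phi^*=2^j\,\E_S[(-1)^{j-|S|}\Phi_S]$ is $(2j)^{O(j)}$-soft, and $(2j)^{O(j)}=\Ot(1)^j$.

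For the prefactor in \eqref{eq:Dj}, let $z=(q-w)/q$ be the fraction of zeros in $y$, which is a signal. For $0\le i<2J$,
\[
\frac1{w-i}=\sum_{t\ge0}\frac{q^t}{(q-i)^{t+1}}\,z^t.
\]
The terms with $t>q/J$ contribute at most $e^{-\Omega(q/(LJ))}\le2^{-\sqrt K}$. The other coefficients sum to $O(1)$. So $1/(w-i)$ is $O(1)$-soft, and likewise $1/(q-w-i)$. As $d_j\le q^j$, the prefactor is $O(q^3)^j$-soft.

Multiplying and averaging shows that $D_j(y')$ is $\Ot(q^{-3})^j$-soft, and hence $K^{-2j}$-soft. The same estimates bound $D_j$ at any fixed string of the slice.
\end{proof}

\subsection{From Moments to Total Variation}

The last step is an instance of the principle that bounded independence plus noise is much stronger than bounded independence alone; see \cite{HLV18}.

\begin{proof}[Proof of Proposition~\ref{prop:shuffle}]
The construction has three steps.
\begin{enumerate}
\item Apply Lemma~\ref{lem:moments} to each row.
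\item Assign the rows evenly to the $\binom q2$ pairs of columns. In each row, swap its two assigned entries with probability $1/2$.
\item Shuffle each column independently with $O(1)$ repetitions of the network in Theorem~\ref{thm:czumaj}. The resulting kernel is $\Pi+\Delta$, where $\Pi$ is a perfect shuffle and $\Delta$ has $\ell_1$ norm at most $1/q$ on every input.
\end{enumerate}
The output bits are cheap. Fix the earlier seed. After the second step the rows are independent, match moments, and are invariant under their assigned swaps. Uniform rows have these properties too. We replace the rows by uniform ones, one at a time. It suffices to show that each replacement has a negligible effect on the expectation of a test $\phi$ of the output, where $|\phi|\le1$.

Expand the kernel $(\Pi+\Delta)^{\otimes q}$ of the third step. This writes the expectation of $\phi$, given the array after the second step, as $\sum_{S\subseteq[q]}q^{-|S|}\phi_S$. Here $|\phi_S|\le1$, and $\phi_S$ depends only on the contents of the columns in $S$ and the sums of the other columns. The sets of size $i$ have total coefficient at most $1/i!$. So it suffices to treat a single $\phi_S$ with $|S|\le J/2$.

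Let $y$ be the row being replaced, and let $c_1,\ldots,c_t$ be the columns outside $S$. Let $s_i$ be the number of ones in columns $c_1,\ldots,c_i$. Condition on all other rows, except for the order of the two assigned entries in the rows assigned to some pair $\{c_i,c_{i+1}\}$. Each pair has $\Omega(K^8)$ rows. By moment matching, the two entries of each differ with probability $\Omega(1/L)$. So by Chernoff's inequality, except with negligible probability, every such pair has at least $qK^6$ rows with differing entries.

Under this conditioning, for $i<t$,
\[
s_i=\text{constant}+y_{c_1}+\cdots+y_{c_i}+G_i,
\]
where the $G_i$ are independent fair binomials with at least $qK^6$ trials each. The last sum $s_t$ is determined by $y_S$, since $|y|$ is fixed. The conditional expectation of $\phi_S$ therefore has the form $\sum_{\alpha\in\bin^S}\one[y_S=\alpha]\,\psi_\alpha(y)$, where $\psi_\alpha$ is the expectation over $G$ of a function of $s_1,\ldots,s_{t-1}$ that is bounded by $1$. Extend that function by zero, so that $\psi_\alpha$ is defined for all values of $y_{c_1},\ldots,y_{c_{t-1}}$.

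A coefficient of degree $i\le q$ in the multilinear expansion of $\psi_\alpha$ is an $i$-fold finite difference. Flipping one bit of $y$ shifts at most $q$ of the sums by one. So the coefficient is a sum of at most $q^i$ terms, each an $i$-fold difference along coordinate directions. Split each binomial into $q$ independent binomials with at least $K^6$ trials, and give each difference its own piece. A unit shift changes the law of a piece by $O(K^{-3})$ in $\ell_1$. Hence the coefficient is $O(qK^{-3})^i$, and all monomials of degree $i$ together contribute $O(q^2K^{-3})^i=O(1/K)^i$.

Truncating each $\psi_\alpha$ at degree $J/2$ thus has a negligible effect. The result is a polynomial in $y$ of degree at most $J$ that is bounded by $2$. Since $y$ matches moments, replacing it by a uniform row changes the expectation negligibly.
\end{proof}

\begin{thebibliography}{KOW25b}
\small
\bibitem[Bab87]{Bab87} L.~Babai. Random oracles separate PSPACE from the polynomial-time hierarchy. \emph{Inform. Process. Lett.}, 26(1), 1987.
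\bibitem[BKMO26]{BKMO26} F.~Byramji, D.~M. Kane, J.~Morris, and A.~Ostuni. Hard-to-sample distributions from robust extractors. arXiv:2604.26179, 2026.
\bibitem[BL87]{BL87} R.~B. Boppana and J.~C. Lagarias. One-way functions and circuit complexity. \emph{Inform. and Comput.}, 74(3), 1987.
\bibitem[Czu15]{Czu15} A.~Czumaj. Random permutations using switching networks. In \emph{STOC}, 2015.
\bibitem[Dia88]{Dia88} P.~Diaconis. \emph{Group Representations in Probability and Statistics}. IMS, 1988.
\bibitem[EZ64]{EZ64} H.~Ehlich and K.~Zeller. Schwankung von Polynomen zwischen Gitterpunkten. \emph{Math. Z.}, 86, 1964.
\bibitem[Fil16]{Fil16} Y.~Filmus. An orthogonal basis for functions over a slice of the Boolean hypercube. \emph{Electron. J. Combin.}, 23(1), 2016.
\bibitem[FLRS23]{FLRS23} Y.~Filmus, I.~Leigh, A.~Riazanov, and D.~Sokolov. Sampling and certifying symmetric functions. In \emph{RANDOM}, 2023.
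\bibitem[HLV18]{HLV18} E.~Haramaty, C.~H. Lee, and E.~Viola. Bounded independence plus noise fools products. \emph{SIAM J. Comput.}, 47(2), 2018.
\bibitem[KMT75]{KMT75} J.~Koml\'os, P.~Major, and G.~Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF.~I. \emph{Z. Wahrsch. Verw. Gebiete}, 32, 1975.
\bibitem[KO94]{KO94} M.~S. Keane and G.~L. O'Brien. A Bernoulli factory. \emph{ACM Trans. Model. Comput. Simul.}, 4(2), 1994.
\bibitem[KOW24]{KOW24} D.~M. Kane, A.~Ostuni, and K.~Wu. Locality bounds for sampling Hamming slices. In \emph{STOC}, 2024.
\bibitem[KOW25a]{KOW25a} D.~M. Kane, A.~Ostuni, and K.~Wu. Locally sampleable uniform symmetric distributions. In \emph{STOC}, 2025. arXiv:2411.08183.
\bibitem[KOW25b]{KOW25b} D.~M. Kane, A.~Ostuni, and K.~Wu. Symmetric distributions from shallow circuits. arXiv:2511.14127, 2025.
\bibitem[KS26]{KS26} M.~M. Khodabandeh and I.~Shinkar. On sampling lower bounds for polynomials. In \emph{FOCS}, 2026. arXiv:2605.00995.
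\bibitem[MR07]{MR07} D.~Micciancio and O.~Regev. Worst-case to average-case reductions based on Gaussian measures. \emph{SIAM J. Comput.}, 37(1), 2007.
\bibitem[MW17]{MW17} D.~Micciancio and M.~Walter. Gaussian sampling over the integers: Efficient, generic, constant-time. In \emph{CRYPTO}, 2017.
\bibitem[Pei10]{Pei10} C.~Peikert. An efficient and parallel Gaussian sampler for lattices. In \emph{CRYPTO}, 2010.
\bibitem[Raz87]{Raz87} A.~A. Razborov. Lower bounds on the size of bounded depth circuits over a complete basis with logical addition. \emph{Math. Notes}, 41(4), 1987.
\bibitem[Rue69]{Rue69} D.~Ruelle. \emph{Statistical Mechanics: Rigorous Results}. Benjamin, 1969.
\bibitem[Smo87]{Smo87} R.~Smolensky. Algebraic methods in the theory of lower bounds for Boolean circuit complexity. In \emph{STOC}, 1987.
\bibitem[Smo93]{Smo93} R.~Smolensky. On representations by low-degree polynomials. In \emph{FOCS}, 1993.
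\bibitem[Vio12]{Vio12} E.~Viola. The complexity of distributions. \emph{SIAM J. Comput.}, 41(1), 2012.
\bibitem[Vio23]{Vio23} E.~Viola. New sampling lower bounds via the separator. In \emph{CCC}, 2023.
\bibitem[Zho26]{Zho26} Y.~Zhong. Exponential sampling lower bounds for polynomial sources. arXiv:2609.06371, 2026.
\end{thebibliography}

\appendix
\section{Estimates for Perturbed Gaussians}\label{app:gauss}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
(a) We use the convolution technique of \cite{Pei10,MW17}. Let $D$ be the integer random variable with $\Pr[D=x]$ proportional to $\varphi_{\sqrt3J}(x)$, and let $G$ be an independent standard Gaussian. Completing the square gives
\[
\sum_{x\in\Z}\varphi_{\sqrt3J}(x)\,\varphi_J(y-x)=\varphi_{2J}(y)\sum_{x\in\Z}\varphi_{\sqrt3J/2}(x-3y/4).
\]
By \eqref{eq:poisson}, $D/(2J)+G/2$ is therefore negligibly close to a standard Gaussian. By iteration, so is $\sum_{i=1}^J2^{-i}D_i/J+2^{-J}G$, where the $D_i$ are independent copies of $D$. We drop the last term.

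At negligible cost, truncate each $D_i$ to $[-J^2,J^2]$ and round its distribution function to multiples of $2^{-J}$. Then $D_i$ is a constant plus a sum of $2J^2$ comparisons of a $J$-bit seed with fixed thresholds. Each comparison is a sum of at most $J+1$ products of literals. By Lemma~\ref{lem:calculus}, the whole sum is $\Ot(1)$-soft.

(b) Cauchy's estimate gives $|c_a|\le eK^{-0.1|a|}$, and $c_0=1$. The absolute values of the coefficients of $\He_a$ sum to at most $J^{|a|}$. For $1\le A=\Ot(1)$, we have $\sum_{a\ne0}|c_a|(JA)^{|a|}=\Ot(K^{-0.1})$. This proves the softness claim, by Lemma~\ref{lem:calculus}, and the bound on the box. Since $\He_a$ has $L^2(\gamma)$ norm $\sqrt{a!}$, the $L^2(\gamma)$ norm of $R_g$ is at most $2$. The complement of the box has Gaussian measure $e^{-\Omega(J^2)}$, so Cauchy--Schwarz gives the last claim.

(c) The first claim follows from Cauchy's estimate. For the second, the polynomial $T[g_1]T[g_2]-T[g_3]T[g_4]=\sum b_au^a$ has terms only in degrees $J<|a|\le2J$, and $|b_a|\le\Ot(1)\cdot K^{-0.1|a|}$. The measure in question is $(\sum b_a\He_a)\gamma$. Its norm is at most $\sum|b_a|\sqrt{a!}$, which is negligible.

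(d) For real $u$ with $|u|\ge J$, both $|T[g](\mathrm iu)|$ and $|R_g(u)|$ are $|u|^{O(J)}\le e^{u^2/4}$. So the characteristic function of $f$ has negligible integral outside $[-\pi,\pi]$, and the values $|f(x)|$ at integers with $|x-\mu|>K^2$ have negligible sum. By Fourier inversion, $|\Pr[S=x]-f(x)|$ is negligible for every integer $x$. Summing over the $O(K^2)$ remaining integers completes the proof.
\end{proof}

\end{document}
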